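\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\BC}{\mathbf{C}}
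\newcommand{\FD}{\mathfrak{D}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title[An operator model for hereditary inequalities]{An operator model for every bounded hereditary inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bello and Yakubovich proved that the invertible solutions of $\al(T^*,T)\ge0$, for $\al(t)=(1-t)(t-r^2)$, are modelled by a shift plus a normal operator. We show that the same conclusion holds for an arbitrary scalar hereditary inequality, in any number of commuting variables, as soon as its solutions are uniformly bounded. When the scalar solutions are bounded, this condition is also necessary. On smooth finitely connected domains we express it in terms of $1/\al$ and identify the model space. For the annulus we find all admissible analytic functions $\al(t)$, and we compute the optimal spectral constants along a chain of classes that leads from the quadratic inequality to the Jacobi theta function.
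\end{abstract}
\maketitle

\section{Introduction}

A \emph{part} of an operator is its restriction to an invariant subspace. Every Hilbert space contraction is a part of the orthogonal sum of a backward shift and a unitary operator. Since Agler's paper \cite{Ag82}, one looks for similar models when $I-T^*T\ge0$ is replaced by another hereditary inequality, that is, one in which all adjoints stand on the left. Such models give estimates of the functional calculus. Recall that a compact set $X\supset\sigma(T)$ is \emph{$K$-spectral} for $T$ if $\norm{f(T)}\le K\max_X\abs f$ for all rational $f$ with poles off $X$, and \emph{completely $K$-spectral} if this also holds for matrix-valued $f$. For the annulus $\A=\{r<\abs z<1\}$, where $0<r<1$, Bello and Yakubovich obtained the following result.

\begin{thmA}[{\cite[Theorems 1.2 and 4.2]{BY}}]
An invertible operator $T$ satisfies
\[
-T^{*2}T^2+(1+r^2)T^*T-r^2I\ge0
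\]
if and only if it is unitarily equivalent to a part of $(M_z^t\otimes I_E)\oplus N$, where $E$ is a Hilbert space and $N$ is normal with spectrum in $\partial\A$. In this case $\cl\A$ is completely $\sqrt2$-spectral for $T$.
\end{thmA}

Here $M_z^tF=zF-(zF)(\infty)$ acts on a Hardy space of the complement of $\cl\A$. The proof in \cite{BY} first bounds $T$ and $T^{-1}$, and then uses identities specific to the polynomial $(1-t)(t-r^2)$. We show that the first step alone forces the existence of a model, for any inequality.

Let $\CA$ be a commutative unital complex algebra with a locally convex vector topology. A \emph{representation} is a unital homomorphism $\pi\colon\CA\to L(H)$ that is continuous for the operator norm. It is \emph{normal} if every $\pi(f)$ is normal. The main examples are these.
\begin{itemize}
\item The algebra $\CO(X)$ of germs of analytic functions on a compact set $X\subset\C$, with the inductive topology. Its representations are the maps $f\mapsto f(T)$ with $\sigma(T)\subset X$, and we identify them with the operators $T$.
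\item Polynomials, or Laurent polynomials, in $d$ variables, with the finest locally convex topology. Representations are commuting $d$-tuples of operators, or of invertible operators.
\item Commutative Banach algebras. For instance, the representations of the analytic Wiener algebra are the power bounded operators.
\end{itemize}
Fix an expression
\begin{equation}\label{eq:alpha}
\al=\sum_j\ep_j\abs{a_j}^2,\qquad a_j\in\CA,\quad\ep_j=\pm1 .
\end{equation}
If the sum is infinite, we require that $\sum\pi(a_j)^*\pi(a_j)$ converge in norm for every representation $\pi$. Put
\[
\al_\pi(Y)=\sum_j\ep_j\,\pi(a_j)^*Y\pi(a_j),\qquad \BC_\al=\{\pi:\al_\pi(I)\ge0\}.
\]
The defect operator of $\pi\in\BC_\al$ is $D=D_\pi=\al_\pi(I)^{1/2}$, and $\FD$ is the closure of its range. A class of representations is \emph{bounded} if $f\mapsto\sup_\pi\norm{\pi(f)}$ is finite and continuous. In the examples above, continuity follows from finiteness by the Banach--Steinhaus theorem.

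\begin{theorem}[Model theorem]\label{thm:main}
Suppose that the one-dimensional members of $\BC_\al$ form a bounded class. Then {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}[\rm(i)]
\item The class $\BC_\al$ is bounded.
\item There is a Hilbert space $\CH_\al$ of linear functionals on $\CA$, on which $(M^t(f)\ell)(g)=\ell(fg)$ defines a representation $M^t$, such that $\BC_\al$ consists, up to unitary equivalence, exactly of the parts of the representations
\[
(M^t\otimes I_E)\oplus\nu ,
\]
where $E$ is a Hilbert space, $\nu$ is normal and $\al_\nu(I)=0$.
\end{enumerate}
In this case $M^t$ has defect of rank at most one, and $E=\FD$ suffices to model a given $\pi\in\BC_\al$.
\end{theorem}

The opening hypothesis is only used for (ii)$\Rightarrow$(i). It is automatic for $\CO(X)$ and for Banach algebras, and for polynomials it says that the set $\{\al\ge0\}$ is compact. The space $\CH_\al$ is defined in \eqref{eq:Hnorm} below.

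For $\CA=\CO(X)$, the theorem applies to every \emph{Hermitian kernel}, by which we mean a function $\al(z,w)=\overline{\al(w,z)}$ analytic in $(z,\bar w)$ near $X\times X$. Indeed, $\al$ is the kernel of a selfadjoint trace class operator on the Bergman space of a neighbourhood of $X$. So it has the form \eqref{eq:alpha}, where $\abs a^2$ stands for $a(z)\overline{a(w)}$ and $\sum_j\sup_U\abs{a_j(z)}^2<\infty$ for a smaller neighbourhood $U$. Then $\al_T(I)$ is the usual $\al(T^*,T)$. The Cauchy transform $F(\zeta)=\ell((\zeta-\cdot)^{-1})$ turns $\CH_\al$ into a space of analytic functions off $X$, and $M^t(z)$ into the operator $M_z^t$ of Theorem~A.

On smooth domains everything can be made explicit. We write $H(k)$ for the Hilbert space with reproducing kernel $k$, and $H(k)'$ for its dual.

\begin{theorem}\label{thm:domain}
Let $\Om\subset\C$ be a bounded domain whose boundary consists of finitely many disjoint $C^1$ Jordan curves, and let $\CA=\CO(\cl\Om)$. Let $\al$ be a Hermitian kernel with $\al(z,z)>0$ in $\Om$ and $\al(z,z)=0$ on $\partial\Om$. The following conditions are equivalent.
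\begin{enumerate}[\rm(i)]
\item The class $\BC_\al$ has the model of Theorem~\ref{thm:main}.
\item The finite matrices in $\BC_\al$ have uniformly bounded norms.
\item The gradient of $\al(z,z)$ has no zeros on $\partial\Om$, $\al(z,w)\ne0$ for distinct $z,w\in\cl\Om$, the kernel $k=1/\al$ is positive semidefinite on $\Om$, and $z$ is a multiplier of $H(k)$.
\end{enumerate}
In this case $H(k)$ is the Hardy space $H^2(\Om)$ with an equivalent norm, and $\CH_\al=H(k)'$ isometrically. Moreover, there is $K$ such that $\cl\Om$ is completely $K$-spectral for all $T\in\BC_\al$.
\end{theorem}

For example, (iii) holds for $(1-\abs z^2)\prod_j(\abs{z-c_j}^2-r_j^2)$ on the unit disc with finitely many disjoint closed discs $\{\abs{z-c_j}\le r_j\}\subset\D$ removed, because $1/\al$ is then a product of Szeg\H{o} kernels.

On the annulus we take $\CA=\CO(\cl\A)$, put $q=r^2$, and identify a function $\al(t)$ with the kernel $\al(z\bar w)$.

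\begin{corollary}\label{cor:annulus}
Let $\al(t)$ be analytic near $\{q\le\abs t\le1\}$, positive on $(q,1)$ and zero at $q$ and $1$. Then $\BC_\al$ has the model of Theorem~\ref{thm:main} if and only if these two zeros are simple, $\al$ has no other zeros in $\{q\le\abs t\le1\}$, and all coefficients of
\[
1/\al(t)=\sum_{n\in\Z}k_nt^n\qquad(q<\abs t<1)
\]
are positive. The norm of the model space is then $\norm\ell^2=\sum_{n\in\Z}k_n\abs{\ell(z^n)}^2$.
\end{corollary}

If $\al$ is a polynomial that is negative on $(0,\infty)\setminus[q,1]$, then every invertible solution of $\al(T^*,T)\ge0$ has its spectrum in $\cl\A$, since the points of $\partial\sigma(T)$ are approximate eigenvalues. Thus $\al(t)=(1-t)(t-q)$ gives back the model of Theorem~A.

Our last result extends the constant $\sqrt2$. Let $\Sp\A$ be the class of operators for which $\cl\A$ is $1$-spectral, and set
\[
\al_m(t)=\prod_{j=0}^{m-1}(1-q^jt)(1-q^{j+1}/t),\qquad m=1,2,\dots,\infty .
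\]
Then $\BC_{\al_1}$ is the class of Theorem~A, and $\al_\infty$ is a Jacobi theta function.

\begin{theorem}\label{thm:constants}
Each $\al_m$ satisfies the conditions of Corollary~\ref{cor:annulus}, and
\[
\Sp\A\subsetneq\BC_{\al_\infty}\subsetneq\dots\subsetneq\BC_{\al_2}\subsetneq\BC_{\al_1}.
\]
The set $\cl\A$ is completely $K_m$-spectral for all operators in $\BC_{\al_m}$, where
\[
K_m^2=2\sum_{j=0}^{m-1}(-1)^jq^{j(j+1)/2}\prod_{i=1}^j\frac{1-q^{m-i}}{1-q^{m+i}},
\qquad
K_\infty^2=2\sum_{j=0}^\infty(-1)^jq^{j(j+1)/2}.
\]
For every $m$ and $r$ this constant is optimal, even for scalar functions.
\end{theorem}

Thus $K_1^2=2$ and $K_2^2=2(1+q^2)/(1+q+q^2)$.

We now compare these results with earlier work. Tsikalas \cite{Ts} found the constant $\sqrt2$ independently and proved that it is optimal. He also observed that $1/\al_1$ is a complete Pick kernel; see \cite{ARS} for such kernels on finitely connected domains. Pal and Tomar \cite{PT} related the class of Theorem~A to spherical contractions. For $m\ge2$, the function $\al_m$ has more than one positive coefficient, so $1/\al_m$ is not a complete Pick kernel (see \cite[Chapter~7]{AM}). For the larger class $\{\norm T\le1,\ \norm{T^{-1}}\le1/r\}$, the optimal complete constant is $2$ by a recent result of Putinar and Tsikalas \cite{PTs}.

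Models for other inequalities are due, among others, to M\"uller \cite{Mu} and Olofsson \cite{Ol} for contractions, M\"uller and Vasilescu \cite{MV} and Pott \cite{Po} for special polynomials in several variables, Clou\^atre and Hartz \cite{CH} for complete Pick kernels on the ball, and Abadias, Bello and Yakubovich \cite{ABY} for certain summable kernels on the disc. Ambrozie, Engli\v s and M\"uller \cite{AEM} treat general domains, but start from a given reproducing kernel space and impose extra conditions when the spectrum meets the boundary. Results up to similarity in the disc, akin to the last assertion of Theorem~\ref{thm:domain}, appear in \cite{BYsim}. Theorem~\ref{thm:main} assumes no symmetry, no sign pattern of $\al$ and nothing about $1/\al$. On the other hand, \cite{CH,ABY} allow series that converge only strongly, and we do not treat those.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:model} and Theorem~\ref{thm:domain} in Section~\ref{sec:dual}. Section~\ref{sec:annulus} contains the results on the annulus.

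\section{A functional model for a bounded class $\BC_\al$}\label{sec:model}

Until the proof of Theorem~\ref{thm:main}, we assume that $\BC_\al$ is bounded. We may also assume that it has a member acting on a nonzero space; otherwise take $\CH_\al=\{0\}$. The main step is Lemma~\ref{lem:factor}, which expands $1/\al$ into Hermitian squares using boundedness alone.

Let $\Pi$ be the orthogonal sum of the cyclic members of $\BC_\al$, one from each unitary equivalence class. By boundedness, $\Pi$ is a representation, and it belongs to $\BC_\al$. Since $\BC_\al$ is closed under taking parts, $\norm f_\al:=\norm{\Pi(f)}$ equals $\sup_{\pi\in\BC_\al}\norm{\pi(f)}$.

Consider the commutative algebra $\CA\otimes\cl\CA$ with the involution $(f\otimes\bar g)^*=g\otimes\bar f$. Let $\Sigma_0$ be the cone of finite sums of elements $\abs f^2=f\otimes\bar f$. By polarization, the selfadjoint part of $\CA\otimes\cl\CA$ is $\CR=\Sigma_0-\Sigma_0$. For a representation $\pi$, the rule $(f\otimes\bar g)_\pi(Y)=\pi(g)^*Y\pi(f)$ extends linearly, and $(uv)_\pi=u_\pi v_\pi$. Define a submultiplicative seminorm on $\CR$ by
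\[
\norm u=\inf\{\norm{(s+s')_\Pi(I)}:\ u=s-s',\ s,s'\in\Sigma_0\}.
\]
Let $\CB$ be the real Banach algebra obtained by factoring out the null space and completing. Let $\Sigma$ be the closure of $\Sigma_0$ in $\CB$; it is closed under sums and products. The series \eqref{eq:alpha} converges in $\CB$. We need two elementary facts.
\begin{enumerate}[(a)]
\item For $\pi\in\BC_\al$, the map $u\mapsto u_\pi$ extends to a contractive homomorphism from $\CB$ to the operators on the selfadjoint part of $L(H)$. Each $u_\pi$ is continuous on bounded sets for the weak operator topology. If $s\in\Sigma$, then $s_\pi$ preserves positivity and $\norm s=\norm{s_\Pi(I)}$.
\item If $u\in\CB$ and $\norm u<\ep$, then $u=s-s'$ with $s,s'\in\Sigma$ of norm less than $\ep$.
\end{enumerate}
Fact (a) follows from $\pm(s-s')_\pi(Y)\le\norm Y\,(s+s')_\pi(I)$ and $\norm{s_\pi(I)}\le\norm{s_\Pi(I)}$ for $s,s'\in\Sigma_0$. For (b), write $u=\sum u_n$ with $u_n\in\CR$ and $\sum\norm{u_n}<\ep$, and split each term.

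\begin{lemma}\label{lem:functional}
Let $\La$ be a bounded linear functional on $\CB$ that is non-negative on $\Sigma$ and on $\al\Sigma$. Then there are $\pi\in\BC_\al$ and a vector $x$ such that $\La(u)=\ip{u_\pi(I)x}{x}$ for all $u\in\CB$. In particular, $\abs{\La(u)}\le\norm u\La(1)$.
\end{lemma}

\begin{proof}
We may assume that $\norm\La\le1$. For $s\in\Sigma$ we have $\La(s)\le\norm{s_\Pi(I)}$. So the convex cone $\{s_\Pi(I)-\La(s)I:s\in\Sigma\}$ misses the open cone of negative invertible operators. Separating the two cones, we obtain a state $\omega$ on the operators on the space of $\Pi$ such that
\[
\La(s)\le\La_0(s)\quad(s\in\Sigma),\qquad\text{where }\La_0(u):=\omega(u_\Pi(I)).
\]
Composing $\Pi$ with the GNS representation of $\omega$ gives $\rho\in\BC_\al$ and a vector $y$ with $\La_0(u)=\ip{u_\rho(I)y}{y}$. For $\ep>0$, the functional $\La_\ep=\La+\ep\La_0$ satisfies
\[
\ep\norm{\rho(g)y}^2\le\La_\ep(\abs g^2)\le(1+\ep)\norm{\rho(g)y}^2\qquad(g\in\CA).
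\]
Hence $\rho(g)y\mapsto\La_\ep(\abs g^2)^{1/2}$ defines an equivalent Hilbert norm on the closure of $\rho(\CA)y$. In this norm the corresponding part of $\rho$ is still a representation. It belongs to $\BC_\al$, because $\La_\ep(\al\abs g^2)\ge0$ for all $g$. Therefore
\[
\La_\ep(\abs{fg}^2)\le\norm f_\al^2\,\La_\ep(\abs g^2)\qquad(f,g\in\CA).
\]
Letting $\ep\to0$, we get the same inequality for $\La$. So multiplication defines a representation $\pi$ on the Hilbert space obtained from $\CA$ with the seminorm $\La(\abs g^2)^{1/2}$. It lies in $\BC_\al$ since $\La\ge0$ on $\al\Sigma$. Take for $x$ the class of $1$.
\end{proof}

Cone separation is a standard tool in hereditary calculus (see \cite{AM}). Here it only gives approximate identities, and we iterate it to remove the error.

\begin{lemma}\label{lem:factor}
There are $c>0$, $p\in\Sigma$ with $\norm p\le1$, and $\kappa_n\in\Sigma$ such that
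\[
\kappa_{n+1}-\kappa_n\in\Sigma,\qquad c\kappa_n-\sum_{i=0}^{n-1}p^i\in\Sigma,\qquad\norm{\al\kappa_n-(1-p^n)}\to0 .
\]
\end{lemma}

\begin{proof}
Let $\eta\in\Sigma$. By Lemma~\ref{lem:functional} and the Hahn--Banach theorem, $\norm\eta-\eta$ lies in the closure of $\Sigma+\al\Sigma$. By (b), there is $\eta'\in\Sigma$ of arbitrarily small norm such that $\norm\eta-\eta+\eta'\in\Sigma+\al\Sigma$.

Since $\al\in\Sigma-\Sigma$, we can write $1+\eta_0=s_0+\al\tau_0$ with $\eta_0,s_0\in\Sigma$ and $\tau_0=1$. For $j\ge1$, choose successively $\eta_j,s_j,\tau_j\in\Sigma$ with
\[
\norm{\eta_{j-1}}-\eta_{j-1}+\eta_j=s_j+\al\tau_j,\qquad\norm{\eta_j}\le2^{-j}.
\]
As $(\al\tau_j)_\Pi(I)=(\tau_j)_\Pi(D_\Pi^2)\ge0$, fact (a) gives $\norm{s_j}\le\norm{\eta_{j-1}}+\norm{\eta_j}$. Hence both $\norm{s_j}$ and $\norm{\al\tau_j}$ are $O(2^{-j})$. Put $c=1+\sum_{j\ge0}\norm{\eta_j}$ and $p=c^{-1}\sum_{j\ge0}s_j$. Adding up all the identities, we obtain
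\begin{equation}\label{eq:certificate}
1-p=c^{-1}\sum_{j\ge0}\al\tau_j .
\end{equation}
In particular $p_\Pi(I)\le I$, so $\norm p\le1$. Set
\[
\kappa_n=c^{-1}\Big(\sum_{i=0}^{n-1}p^i\Big)\Big(\sum_{j=0}^{n-1}\tau_j\Big).
\]
The first two assertions are clear, since $\tau_0=1$. By \eqref{eq:certificate}, we have $\norm{\al\kappa_n-(1-p^n)}=O(n2^{-n})$.
\end{proof}

The next identity takes the place of the norm formula of \cite[Section~2]{BY}.

\begin{proposition}\label{prop:riesz}
For every $\pi\in\BC_\al$ there is an operator $Q\ge0$ such that $\al_\pi(Q)=0$ and $(\kappa_n)_\pi(D^2)$ increases strongly to $I-Q$.
\end{proposition}

\begin{proof}
Since $p_\pi(I)\le I$, the operators $p_\pi^n(I)$ decrease to some $Q\ge0$. By Lemma~\ref{lem:factor}, $(\kappa_n)_\pi(D^2)=(\al\kappa_n)_\pi(I)$ increases to $I-Q$. It follows that $\sum_{i<n}p_\pi^i(D^2)\le cI$ for all $n$, so $p_\pi^n(D^2)\to0$ weakly. Therefore
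\[
\al_\pi(Q)=\lim_n\al_\pi p_\pi^n(I)=\lim_np_\pi^n(D^2)=0.\qedhere
\]
\end{proof}

We next show that $Q$ accounts for the normal summand. Hereditary equalities are known to force subnormality for spherical isometries \cite{At} and, more generally, under an Archimedean hypothesis \cite{PS}. The passage from $1\pm u$ to $u^2$ below is a known device in the Archimedean Positivstellensatz (cf.\ \cite{Sch}).

\begin{lemma}\label{lem:normal}
Let $\pi\in\BC_\al$, and let $Q\ge0$ satisfy $\al_\pi(Q)=0$. Then there are a normal representation $\nu$ with $\al_\nu(I)=0$ and an operator $W$ such that $W^*W=Q$ and $W\pi(f)=\nu(f)W$ for all $f\in\CA$.
\end{lemma}

\begin{proof}
Let $\mathcal Q=\{Y\ge0:\al_\pi(Y)=0\}$. For $Y\in\mathcal Q$ and $x\in H$, Lemma~\ref{lem:functional} applies to the functional $u\mapsto\ip{u_\pi(Y)x}{x}$. Hence $(1\pm u)_\pi(Y)\ge0$ whenever $\norm u\le1$. By commutativity, $(1\pm u)_\pi$ maps $\mathcal Q$ into itself. Apply both sides of the polynomial identity
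\[
n+n(n-1)u^2=2^{-n}\sum_{j=0}^n\binom nj(n-2j)^2(1+u)^{n-j}(1-u)^j
\]
to $Q$, divide by $n^2$ and let $n\to\infty$. We find that $(u^2)_\pi(Q)\ge0$, and by scaling this holds for all $u\in\CB$.

Define $\Psi(u+iv)=u_\pi(Q)+iv_\pi(Q)$ on the commutative unital Banach $*$-algebra $\CB+i\CB$. Since $(u+iv)^*(u+iv)=u^2+v^2$, all the functionals $\ip{\Psi(\cdot)x}{x}$ are positive. So $\Psi$ factors through a positive map on the enveloping $C^*$-algebra, which is commutative. By Stinespring's theorems \cite[Theorems 3.11 and 4.1]{Pa}, there is a minimal dilation $\Psi(w)=W^*\theta(w)W$, where $\theta$ is a unital $*$-representation.

Put $\nu(f)=\theta(f\otimes\bar1)$. These operators are normal, and $\norm{\nu(f)}^2=\norm{\theta(\abs f^2)}\le\norm f_\al^2$. From $W^*\nu(g)^*\nu(f)W=\pi(g)^*Q\pi(f)$ we obtain $W^*W=Q$ and, on expanding,
\[
(\nu(f)W-W\pi(f))^*(\nu(f)W-W\pi(f))=0 .
\]
Finally, $\Psi(\al w)=0$ for all $w$. By minimality, $\al_\nu(I)=\theta(\al)=0$.
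\end{proof}

We turn to the shift. Define $\CH_\al$ as the space of linear functionals $\ell$ on $\CA$ for which
\begin{equation}\label{eq:Hnorm}
\norm\ell^2:=\sup\sum_i\abs{\ell(g_i)}^2<\infty .
\end{equation}
The supremum is taken over all finite families $\{g_i\}$ in $\CA$ such that
\[
\sum_i\norm{D_\pi\pi(g_i)x}^2\le\norm x^2\quad\text{for all $\pi\in\BC_\al$ and all vectors $x$.}
\]
Write $L_\ell$ for the functional $\ell\otimes\bar\ell$ on $\CR$, so that $L_\ell(\abs g^2)=\abs{\ell(g)}^2$. Then $\norm\ell^2$ is the least constant such that
\begin{equation}\label{eq:L}
L_\ell(s)\le\norm\ell^2\,\norm{(\al s)_\Pi(I)}
\end{equation}
for $s\in\Sigma_0$. The right hand side is at most $\norm\ell^2\norm\al\norm s$. So $L_\ell$ extends continuously to $\CB$, and \eqref{eq:L} holds for all $s\in\Sigma$.

\begin{proposition}\label{prop:H}
The space $\CH_\al$ is a Hilbert space, and $M^t$ is a representation on it. For all $\ell\in\CH_\al$,
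\begin{equation}\label{eq:Hdefect}
\norm\ell^2=\lim_nL_\ell(\kappa_n),\qquad\ip{\al_{M^t}(I)\ell}{\ell}=\abs{\ell(1)}^2 .
\end{equation}
In particular, $M^t\in\BC_\al$.
\end{proposition}

\begin{proof}
By \eqref{eq:L}, $\abs{\ell(f)}^2\le\norm\al\norm f_\al^2\norm\ell^2$ and $\norm{M^t(f)\ell}\le\norm f_\al\norm\ell$. Cauchy sequences thus converge pointwise. The norm \eqref{eq:Hnorm} is lower semicontinuous under pointwise convergence, so $\CH_\al$ is complete.

Fix $\ell\in\CH_\al$ and $s\in\Sigma$. By Proposition~\ref{prop:riesz}, $0\le(\al\kappa_n)_\Pi(I)\le I$. Hence \eqref{eq:L} bounds the increasing sequence $L_\ell(s\kappa_n)$ by $\norm\ell^2\norm s$. In view of (b),
\[
\La(u):=\lim_nL_\ell(u\kappa_n)
\]
is a bounded functional on $\CB$. It is non-negative on $\Sigma$, and $\La(1)\le\norm\ell^2$. Moreover $\sum_iL_\ell(sp^i)\le c\La(s)$, so $L_\ell(up^n)\to0$ for all $u\in\CB$. Lemma~\ref{lem:factor} now yields
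\begin{equation}\label{eq:inverse}
\La(\al u)=L_\ell(u)\qquad(u\in\CB).
\end{equation}
In particular $\La\ge0$ on $\al\Sigma$. Take $\pi$ and $x$ as in Lemma~\ref{lem:functional}. Then
\[
L_\ell(s)=\ip{(\al s)_\pi(I)x}{x}\le\La(1)\norm{(\al s)_\Pi(I)},
\]
so $\norm\ell^2\le\La(1)$. This proves the first formula in \eqref{eq:Hdefect}, and with it the parallelogram law. Applying that formula to $M^t(f)\ell$ gives $\norm{M^t(f)\ell}^2=\La(\abs f^2)$. Therefore $\ip{\al_{M^t}(I)\ell}{\ell}=\La(\al)=\abs{\ell(1)}^2$, by \eqref{eq:inverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $\pi\in\BC_\al$. For $x\in H$ and $e$ in a fixed orthonormal basis of $\FD$, put
\begin{equation}\label{eq:output}
\ell_{x,e}(f)=\ip{D\pi(f)x}{e}.
\end{equation}
By \eqref{eq:Hnorm}, $\ell_{x,e}\in\CH_\al$, and clearly $\ell_{\pi(f)x,e}=M^t(f)\ell_{x,e}$. If $P_e$ is the projection onto $\C e$, then $L_{\ell_{x,e}}(u)=\ip{u_\pi(DP_eD)x}{x}$. Using \eqref{eq:Hdefect}, monotone convergence, fact (a) and Proposition~\ref{prop:riesz}, we get
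\[
\sum_e\norm{\ell_{x,e}}^2=\lim_n\ip{(\kappa_n)_\pi(D^2)x}{x}=\norm x^2-\ip{Qx}{x}.
\]
Take $\nu$ and $W$ from Lemma~\ref{lem:normal}. Then
\[
x\mapsto\Big(\sum_e\ell_{x,e}\otimes e\Big)\oplus Wx
\]
is an isometry that intertwines $\pi$ with $(M^t\otimes I_\FD)\oplus\nu$. Conversely, all the representations listed in (ii), and their parts, belong to $\BC_\al$ by Proposition~\ref{prop:H}.

Assume (ii). A normal representation $\nu$ generates a commutative $C^*$-algebra, by Fuglede's theorem. If $\al_\nu(I)=0$, its characters give one-dimensional members of $\BC_\al$. So these representations $\nu$ form a bounded class. Since $M^t$ is a single representation, (i) follows.
\end{proof}

\begin{remark}\label{rem:kernel}
For continuous characters $\chi,\chi'$ of $\CA$, put $\al(\chi,\chi')=\sum\ep_j\chi(a_j)\overline{\chi'(a_j)}$. Those with $\al(\chi,\chi)>0$ belong to $\CH_\al$, by \eqref{eq:Hnorm}. They are eigenvectors of $M^t$, so polarizing the second formula in \eqref{eq:Hdefect} gives
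\[
\ip{\chi}{\chi'}_{\CH_\al}=1/\al(\chi,\chi').
\]
Thus boundedness forces $1/\al$ to be a reproducing kernel on $\{\al>0\}$.

In general these characters do not span $\CH_\al$, so Theorem~\ref{thm:main} cannot be stated in terms of $H(1/\al)$ alone. Take Laurent polynomials in three variables and $\al=1-\frac16\sum_{i=1}^3(\abs{z_i}^2+\abs{z_i^{-1}}^2)$. The class $\BC_\al$ is bounded and the set $\{\al>0\}$ is empty. However, the Green function $G$ of the simple random walk on $\Z^3$ is finite. In the norm $\norm\ell^2=\sum_nG(n)\abs{\ell(z^n)}^2$, the representation $M^t$ has defect form $\abs{\ell(1)}^2$. Hence $\BC_\al$ has a member with nonzero defect, and $\CH_\al\ne\{0\}$.
\end{remark}

\section{Dual models on finitely connected domains}\label{sec:dual}

In this section $\Om$ and $\al$ are as in Theorem~\ref{thm:domain}, and (i)--(iii) refer to that theorem. We do not assume that $\BC_\al$ is bounded.

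\begin{lemma}\label{lem:necessary}
Condition {\rm(ii)} implies {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $C$ bound the norms of the matrices in $\BC_\al$. Suppose that the gradient of $\al(z,z)$ vanishes at $\lambda\in\partial\Om$. Its Hessian at $\lambda$ is non-negative on a half-plane of directions, hence on all directions. So $\partial\bar\partial\al(\lambda,\lambda)\ge0$. If $J$ is the nilpotent Jordan block of size two and $T=\lambda+tJ$, then $\al(T^*,T)=t^2\,\partial\bar\partial\al(\lambda,\lambda)J^*J\ge0$ for all $t>0$. This contradicts (ii).

Next, let $z_1,\dots,z_n\in\cl\Om$ be distinct. We claim that a matrix $G\ge0$ with positive diagonal and with $(\al(z_i,z_j)G_{ij})\ge0$ is invertible and satisfies
\begin{equation}\label{eq:gram}
\big((C^2-z_i\bar z_j)G_{ij}\big)\ge0 .
\end{equation}
Indeed, the operator with eigenvalues $z_i$ whose eigenvectors have Gram matrix $G+\ep I$ belongs to $\BC_\al$. Letting $\ep\to0$ gives \eqref{eq:gram}. So the null space of the form $\sum c_i\bar c_jG_{ij}$ is invariant under $\operatorname{diag}(z_i)$. It contains no coordinate vector, hence it is trivial.

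If $\al(z_1,z_2)=0$, the $2\times2$ matrix of ones contradicts the claim. So $k=1/\al$ is defined on $\Om\times\Om$. For points $z_i\in\Om$, let $t\ge0$ be minimal such that $G=(k(z_i,z_j))+tI\ge0$. By the claim $G$ is invertible, so $t=0$. Thus $k$ is positive semidefinite, and \eqref{eq:gram} says that $z$ is a multiplier of $H(k)$.
\end{proof}

From now on assume (iii). The boundary curves $\Gamma_1,\dots,\Gamma_d$ are then analytic. Let $\vp_j$ map conformally onto $\D$ the component of $\widehat\C\setminus\Gamma_j$ that contains $\Om$; it extends conformally across $\Gamma_j$. We use the classical decomposition of $H^2(\Om)$ by Cauchy integrals over the curves $\Gamma_j$ (see \cite[Chapter~4]{Fi}). It says that $H^2(\Om)$ consists of the sums
\begin{equation}\label{eq:decomp}
f=\sum_jF_j\circ\vp_j,\qquad F_j\in H^2(\D),
\end{equation}
where one can take $\norm{F_j}\le C\norm f$, and $F_j\in\CO(\cl\D)$ if $f\in\CO(\cl\Om)$. In particular, $\CO(\cl\Om)$ is dense in $H^2(\Om)$.

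Let $\CK$ be the real algebra of Hermitian kernels near $\cl\Om\times\cl\Om$. For $\sigma(T)\subset\cl\Om$, the map $u\mapsto u_T$ is a homomorphism on $\CK$. Put $\Delta_j=\{(z,z):z\in\Gamma_j\}$. We need two observations.
\begin{enumerate}
\item[(c)] If $u\in\CK$ vanishes on $\Delta_j$, then $u/(1-\abs{\vp_j}^2)\in\CK$. Indeed, in $\cl\Om\times\cl\Om$ the denominator vanishes only on $\Delta_j$, and its differential is nonzero there. Near a point of $\Delta_j$, its zero set is a smooth complex curve in the variables $(z,\bar w)$. This curve contains an arc of $\Delta_j$, so $u$ vanishes on it.
\item[(d)] Every positive real analytic function on $\Gamma_j$ equals $\abs{G(\vp_j(z))}^2$ for some invertible $G\in\CO(\cl\D)$, namely the corresponding outer function.
\end{enumerate}

\begin{lemma}\label{lem:fractions}
There are functions $g_j=G_j\circ\vp_j$, with $G_j$ invertible in $\CO(\cl\D)$, and kernels $u_j,v\in\CK$ such that
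\begin{equation}\label{eq:fractions}
\beta_j:=\frac{\al\abs{g_j}^2}{1-\abs{\vp_j}^2}=1+(1-\abs{\vp_j}^2)u_j,
\qquad
k=v+\sum_j\frac{\abs{g_j}^2}{1-\abs{\vp_j}^2}.
\end{equation}
Moreover, $H(k)=H^2(\Om)$ with equivalent norms.
\end{lemma}

\begin{proof}
By (c), $h_j=\al/(1-\abs{\vp_j}^2)\in\CK$. It is positive on $\Delta_j$ by the gradient condition. By (d), we can choose $g_j$ with $h_j\abs{g_j}^2=1$ on $\Delta_j$, and then (c) provides $u_j$. Define $v$ by the second formula in \eqref{eq:fractions}. All its terms are analytic at the points of $\cl\Om\times\cl\Om$ outside $\bigcup_j\Delta_j$. Near $\Delta_j$ we have $k-\abs{g_j}^2/(1-\abs{\vp_j}^2)=-u_j/h_j$. So $v\in\CK$.

By \eqref{eq:decomp}, $k-v$ is the reproducing kernel of $H^2(\Om)$ in an equivalent norm. Expand $v=\sum_i\pm\abs{v_i}^2$ as in the Introduction. We see that, in this norm, $k$ is the kernel of an operator $A\ge0$ with $A-I$ of trace class. Hence $H(k)=\operatorname{Ran}A^{1/2}$ is closed and of finite codimension in $H^2(\Om)$. It is invariant under multiplication by $z$.

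If $H(k)$ were a proper subspace, its annihilator would contain a functional $\ell\ne0$ with $\ell(zf)=\lambda\ell(f)$ for all $f$. Then $\lambda\in\cl\Om$ and $\ell(f)=\ell(1)f(\lambda)$ on $\CO(\cl\Om)$. Evaluations at boundary points are unbounded, so $\lambda\in\Om$. But then $k(\lambda,\lambda)=0$, which is false.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $T\in\BC_\al$. The functionals \eqref{eq:output} belong to $H(k)'$, and there are operators $Q_j\ge0$ with $\vp_j(T)^*Q_j\vp_j(T)=Q_j$ such that
\begin{equation}\label{eq:norm}
\norm x^2=\sum_e\norm{\ell_{x,e}}_{H(k)'}^2+\sum_j\ip{Q_jx}{x}\qquad(x\in H).
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$ and $x$. Put $x_n=\vp_j(T)^nx$ and
\[
b_n=\ip{(u_j)_T(I)x_n}{x_n},\qquad c_n=\ip{(\beta_j)_T(I)x_n}{x_n}.
\]
Then $\abs{b_n}\le C\norm{x_n}^2$ for some $C>0$, and \eqref{eq:fractions} gives
\[
c_n-c_{n+1}=\norm{Dg_j(T)x_n}^2,\qquad c_n=\norm{x_n}^2+b_n-b_{n+1}.
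\]
We claim that $c_n\ge0$ for all $n$. Otherwise $c_n\le-\delta<0$ for large $n$, and so $b_{n+1}\ge b_n+\abs{b_n}/C+\delta$. Then $b_n$, and hence $\norm{x_n}$, grows exponentially. This is impossible, because the spectral radius of $\vp_j(T)$ is at most one.

Thus $\vp_j(T)^{*n}(\beta_j)_T(I)\vp_j(T)^n$ decreases to an operator $Q_j\ge0$, which has the stated invariance. Since $1=\al v+\sum_j\beta_j$, we obtain
\begin{equation}\label{eq:prenorm}
\norm x^2=\ip{v_T(D^2)x}{x}+\sum_j\sum_{n\ge0}\norm{D(g_j\vp_j^n)(T)x}^2+\sum_j\ip{Q_jx}{x}.
\end{equation}
In particular, $\sum_{j,n}\abs{\ell_{x,e}(g_j\vp_j^n)}^2<\infty$. Given $f\in\CO(\cl\Om)$, use \eqref{eq:decomp} and expand each $F_j/G_j$ in its Taylor series. The Cauchy--Schwarz inequality then shows that $\ell_{x,e}$ is bounded in the norm of $H^2(\Om)$.

For every $\ell\in H(k)'$ we have
\[
\norm\ell_{H(k)'}^2=\sum_i\pm\abs{\ell(v_i)}^2+\sum_{j,n}\abs{\ell(g_j\vp_j^n)}^2 .
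\]
Indeed, both sides are continuous quadratic forms, and by \eqref{eq:fractions} they agree on linear combinations of point evaluations. Summing this identity over the functionals $\ell_{x,e}$ turns \eqref{eq:prenorm} into \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:necessary} gives (ii)$\Rightarrow$(iii). Assume (iii). Let $T\in\BC_\al$, and let $f\in\CO(\cl\Om)$ satisfy $\max_{\cl\Om}\abs f<1$. By (c) and (d), for each $j$ we can write
\[
1-\abs f^2=\abs g^2+(1-\abs{\vp_j}^2)u,\qquad g\in\CO(\cl\Om),\quad u\in\CK .
\]
Applying this identity to $Q_j$, we get $f(T)^*Q_jf(T)\le Q_j$. Now \eqref{eq:norm} shows that $\norm{f(T)}\le\max\{1,\norm{M_f}\}$, where $M_f$ is multiplication by $f$ on $H(k)=H^2(\Om)$. So $\BC_\al$ is bounded, and (i) holds.

By Remark~\ref{rem:kernel}, the evaluations at points of $\Om$ have the same inner products in $\CH_\al$ and in $H(k)'$. Hence $H(k)'\subset\CH_\al$ isometrically. Conversely, let $\ell\in\CH_\al$, and take $T=M^t(z)$ and $x=\ell$. By \eqref{eq:Hdefect}, $\ell_{x,e}=\ell$ for a suitable unit vector $e$. So $\ell\in H(k)'$ by Proposition~\ref{prop:norm}.

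Thus $M^t(z)$ is the transpose of multiplication by $z$ on $H(k)$. If $H^2(\Om)$ is given the arc length norm, then $\cl\Om$ is completely $1$-spectral for this multiplication operator and for its transpose. The same is true of the normal summands. The last assertion now follows from the equivalence of the two norms.
\end{proof}

\section{Consequences for the annulus}\label{sec:annulus}

\begin{proof}[Proof of Corollary~\ref{cor:annulus}]
We check condition (iii) of Theorem~\ref{thm:domain}. The gradient condition means that the zeros $q$ and $1$ are simple. For distinct $z,w\in\cl\A$, the product $z\bar w$ ranges over $\{q\le\abs t\le1\}\setminus\{q,1\}$. So the second condition means that there are no other zeros. When both hold, the poles of $1/\al$ at $1$ and $q$ give
\[
\lim_{n\to\infty}k_n=-\frac1{\al'(1)}>0,\qquad\lim_{n\to-\infty}q^nk_n=\frac1{q\al'(q)}>0 .
\]
The remaining two conditions say that $0\le k_{n-1}\le Ck_n$ for some $C>0$ and all $n$. By the limits above, this holds if and only if all $k_n$ are positive. Finally, $\{k_n^{1/2}z^n\}$ is then an orthonormal basis of $H(k)$.
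\end{proof}

Fix $m$, and let $k_n$ be the coefficients of $k=1/\al_m$. They are positive, since $k$ is a product of geometric series, so Corollary~\ref{cor:annulus} applies. The symmetry $\al_m(q/t)=\al_m(t)$ gives $k_{-n}=q^nk_n$. Put
\[
k_\infty=\lim_{n\to\infty}k_n,\qquad w_n=\frac{(1+q^n)k_n}{k_\infty}=\frac{k_n+k_{-n}}{k_\infty}.
\]

\begin{lemma}\label{lem:weights}
We have $1\le w_n\le w_0$ for all $n\in\Z$, and $w_0=K_m^2>1$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the Laurent coefficients of
\[
\gamma(t)=\prod_{j=1}^{m-1}\frac1{(1-q^jt)(1-q^j/t)} .
\]
The coefficients of each factor are even and non-increasing in $\abs n$. Convolution preserves this property, as one checks on indicators of symmetric intervals. So $\{\gamma_n\}$ has it too. Also $\gamma_0>\gamma_1$, because $\gamma>0$ on the unit circle.

Since $(1-t)k(t)=\gamma(t)/(1-q^m/t)$, we have
\[
\delta_n:=k_n-k_{n-1}=\sum_{l\ge0}q^{ml}\gamma_{n+l};
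\]
for $m=\infty$ only the term $l=0$ is present. If $n\ge1$, then $\abs{1-n+l}\le n+l$. Hence
\[
k_\infty(w_n-w_{n-1})=\delta_n-\delta_{1-n}\le0,
\]
with strict inequality for $n=1$. As $w_n$ is even and tends to $1$, the inequalities follow.

For finite $m$, partial fractions give $k_n=\sum_{j=0}^{m-1}A_jq^{jn}$ for $n\ge0$, where
\[
A_j=\lim_{t\to q^{-j}}(1-q^jt)k(t)=\frac{(-1)^jq^{j(j+1)/2}}{(q)_{m-1-j}\,(q)_{m+j}},
\qquad(q)_n=\prod_{i=1}^n(1-q^i).
\]
Thus $k_\infty=A_0$ and $w_0=2\sum_jA_j/A_0=K_m^2$. The case $m=\infty$ follows by passing to the limit, since both $k_0$ and $k_\infty=-1/\al_m'(1)$ converge to the corresponding values for $\al_\infty$.
\end{proof}

\begin{lemma}\label{lem:Sp}
The inclusion $\Sp\A\subset\BC_{\al_m}$ holds for all $m$.
\end{lemma}

\begin{proof}
It is enough to treat finite $m$. We use the reduction of \cite[Section~3]{BY}, which rests on \cite{Ag85,AD}: every operator in $\Sp\A$ is a part of the sum of a normal operator with spectrum in $\partial\A$ and a direct integral of operators $M_z^*$ on the spaces with kernels
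\[
S_a(z\bar w)=\sum_{n\in\Z}\frac{(z\bar w)^n}{1+aq^n},\qquad a>0 .
\]
Testing on kernel functions, we see that it suffices to show that $\al_mS_a$ has non-negative coefficients. Write $\al_m(t)=\sum_{\abs i\le m}d_it^i$. The $n$th coefficient of $\al_mS_a$ is $R(aq^n)$, where
\[
R(y)=\sum_{\abs i\le m}\frac{d_i}{1+yq^{-i}} .
\]
Near $0$ we have $R(y)=\sum_{l\ge0}\al_m(q^{-l})(-y)^l=O(y^m)$. Near $\infty$ we have $R(y)=-\sum_{l\ge1}\al_m(q^l)(-y)^{-l}=O(y^{-m-1})$. Therefore
\[
R(y)=\frac{(-1)^m\al_m(q^{-m})\,y^m}{\prod_{\abs i\le m}(1+yq^{-i})} .
\]
This is positive for $y>0$, because exactly $m$ factors of $\al_m(q^{-m})$ are negative and the rest are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
In $H(k)$ we have $k_\infty\norm{z^n}^2=(1+q^n)/w_n$. The weights $1+q^n$ define a boundary $L^2$ norm on $H^2(\A)$, for which $\cl\A$ is completely $1$-spectral for $M_z$ and its transpose. By Lemma~\ref{lem:weights}, the identity map between the two spaces has condition number at most $K_m$. The model now shows that $\cl\A$ is completely $K_m$-spectral for every $T\in\BC_{\al_m}$.

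For optimality we use the test functions $f_n(z)=z^n+(r/z)^n$ of \cite{Ts}. They satisfy $\max_{\cl\A}\abs{f_n}=1+r^n$, while
\[
\norm{M^t(f_n)}^2\ge\frac{\norm{f_n}_{H(k)}^2}{\norm1_{H(k)}^2}=k_0\Big(\frac1{k_n}+\frac{q^n}{k_{-n}}\Big)=\frac{2k_0}{k_n}\longrightarrow K_m^2 .
\]

It remains to prove the inclusions. For $m<m'\le\infty$, the quotient $\al_m/\al_{m'}$ is analytic near $\{q\le\abs t\le1\}$ and has non-negative coefficients. Hence $\BC_{\al_{m'}}\subset\BC_{\al_m}$. The model operator of $\BC_{\al_m}$ is not in $\BC_{\al_{m+1}}$, because $\al_{m+1}/\al_m=(1-q^mt)(1-q^{m+1}/t)$ has a negative coefficient. Finally, $\Sp\A\subset\BC_{\al_\infty}$ by Lemma~\ref{lem:Sp}, and this inclusion is strict since $K_\infty>1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABY} L.~Abadias, G.~Bello and D.~Yakubovich, \emph{Operator inequalities, functional models and ergodicity}, arXiv:1908.05032.

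\bibitem{AD} M.~B.~Abrahamse and R.~G.~Douglas, \emph{A class of subnormal operators related to multiply-connected domains}, Adv. Math. 19 (1976), 106--148.

\bibitem{Ag82} J.~Agler, \emph{The Arveson extension theorem and coanalytic models}, Integral Equations Operator Theory 5 (1982), 608--631.

\bibitem{Ag85} J.~Agler, \emph{Rational dilation on an annulus}, Ann. of Math. 121 (1985), 537--563.

\bibitem{AM} J.~Agler and J.~E.~McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem{AEM} C.-G.~Ambrozie, M.~Engli\v s and V.~M\"uller, \emph{Operator tuples and analytic models over general domains in $\C^n$}, J. Operator Theory 47 (2002), 287--302.

\bibitem{ARS} N.~Arcozzi, R.~Rochberg and E.~Sawyer, \emph{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls}, Adv. Math. 218 (2008), 1107--1180.

\bibitem{At} A.~Athavale, \emph{On the intertwining of joint isometries}, J. Operator Theory 23 (1990), 339--350.

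\bibitem{BY} G.~Bello and D.~Yakubovich, \emph{An operator model in the annulus}, arXiv:2106.08757.

\bibitem{BYsim} G.~Bello-Burguet and D.~Yakubovich, \emph{Operator inequalities implying similarity to a contraction}, arXiv:1711.05110.

\bibitem{CH} R.~Clou\^atre and M.~Hartz, \emph{Multiplier algebras of complete Nevanlinna--Pick spaces: dilations, boundary representations and hyperrigidity}, J. Funct. Anal. 274 (2018), 1690--1738.

\bibitem{Fi} S.~D.~Fisher, \emph{Function Theory on Planar Domains}, Wiley, 1983.

\bibitem{Mu} V.~M\"uller, \emph{Models for operators using weighted shifts}, J. Operator Theory 20 (1988), 3--20.

\bibitem{MV} V.~M\"uller and F.-H.~Vasilescu, \emph{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

\bibitem{Ol} A.~Olofsson, \emph{Parts of adjoint weighted shifts}, J. Operator Theory 74 (2015), 249--280.

\bibitem{PT} S.~Pal and N.~Tomar, \emph{Dilation on an annulus and von Neumann's inequality on certain varieties in the biball}, arXiv:2505.08476.

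\bibitem{Pa} V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Univ. Press, 2002.

\bibitem{Po} S.~Pott, \emph{Standard models under polynomial positivity conditions}, J. Operator Theory 41 (1999), 365--389.

\bibitem{PS} M.~Putinar and C.~Scheiderer, \emph{Quillen property of real algebraic varieties}, arXiv:1304.0947.

\bibitem{PTs} M.~Putinar and G.~Tsikalas, \emph{A general framework for universal bounds on the analytic functional calculus}, arXiv:2611.01503.

\bibitem{Sch} K.~Schm\"udgen, \emph{Chapter 12: The moment problem on compact semi-algebraic sets (revised version)}, arXiv:2309.10052.

\bibitem{Ts} G.~Tsikalas, \emph{A von Neumann type inequality for an annulus}, arXiv:2106.06013.

\end{thebibliography}
\end{document}
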